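\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathtools,esint,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mn}{\mathcal{M}(n)}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dimH}{\dim_{\mathrm{Haus}}}
\newcommand{\dimE}{\dim_{\mathrm{ess}}}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dv}{div}

\begin{document}
\renewcommand{\labelenumi}{\roman{enumi})}

\title[The codimension of collapse]{A characterization of the codimension of collapse under a lower Ricci curvature bound}
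\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be the pointed Gromov--Hausdorff limit of complete $n$-manifolds $M_i$ with $\Ric\geq-(n-1)$. We prove that $Y$ has Hausdorff dimension at least $n-1$ if and only if the volume of an $r$-ball in $M_i$, divided by the volume radius at its center, has a locally uniform positive lower bound. It suffices to know this bound on a fixed fraction of the volume. Roos proved the equivalence under bounded sectional curvature and diameter, where the volume radius is comparable to the injectivity radius. We also treat every other codimension: the essential dimension of $Y$ is at least $k$ if and only if $\vol(B_s(x))\leq Cs^k\vol(B_1(x))$ holds locally uniformly for all $s\leq1$. This confirms, for the essential dimension, a conjecture of Ye on volume growth and asymptotic cones.
\end{abstract}

\maketitle

\section{Introduction}

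For $n\geq2$, let $\Mn$ be the class of complete connected Riemannian $n$-manifolds with $\Ric\geq-(n-1)$. By Gromov's precompactness theorem, every pointed sequence $(M_i,p_i)$ in $\Mn$ subconverges to a proper length space $(Y,p)$. We ask how the dimension of $Y$ can be read off from the manifolds $M_i$.

For closed manifolds with $|\sec|\leq1$ and $\diam\leq D$, Roos \cite[Theorem 1.1]{Roos} showed that $\dimH(Y)\geq n-1$ if and only if, for one or equivalently every $r>0$, the quotients $\vol(B_r^{M_i}(x))/\inj^{M_i}(x)$ have a positive lower bound independent of $i$ and $x$. Her proof rests on the fibration theory of Cheeger, Fukaya and Gromov \cite{CFG}.

There is no such theory in $\Mn$, where a limit need not contain any open subset that is a manifold \cite{HNW}. A limit does have an \emph{essential dimension} $\dimE(Y)$, the largest $k$ for which $\R^k$ is a tangent cone \cite{CoN,Kit}. Pan and Wei \cite{PW} showed that it can be smaller than $\dimH(Y)$.

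The injectivity radius is not suitable in $\Mn$ either, see Example \ref{cigar}. We fix $\theta\in(0,1)$ and use the \emph{volume radius}
\[
\rho^M(x)\coloneqq\sup\{s\in(0,1] : \vol(B^M_r(x))\geq\theta\omega_nr^n\text{ for all }r\leq s\},
\]
where $\omega_n$ is the volume of the Euclidean unit ball. If $|\sec|\leq1$, then $\rho^M(x)$ and $\min\{\inj^M(x),1\}$ agree up to a factor bounded in terms of $n$ and $\theta$, by G\"unther's inequality and \cite[Theorem 4.3]{CGT}. So our main result contains the theorem of Roos.

\begin{thm}\label{Main}
There is $\eps(n)>0$ with the following property. If a pointed sequence $(M_i,p_i)$ in $\Mn$ converges to $(Y,p)$, then the following statements are equivalent.
\begin{enumerate}
\item $\dimH(Y)\geq n-1$.
\item For all $r,R>0$ there is $C>0$ such that
\begin{equation}\label{cond}
C\leq\frac{\vol(B_r^{M_i}(x))}{\rho^{M_i}(x)}
\end{equation}
for every $i$ and every $x\in B_R(p_i)$.
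\item There are $r,R,C,\delta>0$ such that, for infinitely many $i$, inequality \eqref{cond} holds on a Borel subset of $B_R(p_i)$ of volume at least $\delta\vol(B_R(p_i))$.
\item $\dimH(Y)>n-1-\eps(n)$.
\item $\dimE(Y)\geq n-1$.
\end{enumerate}
\end{thm}

The subset in iii) cannot be replaced by a single point, even in constant curvature (Example \ref{lens}). Our second result covers all codimensions.

\begin{thm}\label{AllCodim}
Let $(M_i,p_i)$ be a pointed sequence in $\Mn$ converging to $(Y,p)$, and let $1\leq k\leq n$. Then $\dimE(Y)\geq k$ if and only if for every $R>0$ there is $C>0$ such that
\begin{equation}\label{reverse}
\vol(B_s^{M_i}(x))\leq Cs^k\vol(B_1^{M_i}(x))
\end{equation}
for every $i$, every $x\in B_R(p_i)$ and every $s\in(0,1]$.
\end{thm}

Inequality \eqref{reverse} reverses the Bishop--Gromov inequality, and the theorem identifies its best exponent. The point is that it holds at every $x$, however singular the limit is nearby.

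\begin{cor}\label{Growth}
\leavevmode
\begin{enumerate}
\item Let $\nu$ be a renormalized limit measure on $Y$ and $k=\dimE(Y)$. For every $R$ there is $C$ with $\nu(B_s(y))\leq Cs^k$ for all $y\in B_R(p)$ and $s\leq1$.
\item Let $M$ be complete and noncompact with $\Ric\geq0$. If $R_i\to\infty$ and $(R_i^{-1}M,p)$ converges to a space of essential dimension $k$, then $\vol(B_{R_i}(p))\geq cR_i^k$ for some $c>0$.
\end{enumerate}
\end{cor}

Ye \cite{Ye} conjectured, for $\Ric\geq 0$ and uniformly noncollapsed unit balls, that some (resp.\ every) asymptotic cone has dimension less than $k$ if the lower (resp.\ upper) limit of $R^{-k}\vol(B_R(p))$ is zero. He left the notion of dimension open. For manifolds whose asymptotic cones are metric cones, he bounded the box dimension of one of them by the order of volume growth. Part ii) proves the conjecture for the essential dimension, without the noncollapsing assumption. We do not prove it for the Hausdorff or box dimension.

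The closest result to part i) is due to Ren \cite{Ren}. Using heat entropy, he showed that there is no point at which all tangent cones are $\R^j$ with $j<k$. At such a point $\nu(B_s(y))=s^{j+o(1)}$, so part i) recovers this. He also showed that the logarithm of the $k$-dimensional density of $\nu$ is locally square integrable. By part i), the density is locally bounded above.

Two examples explain the quantities in the theorems.

\begin{ex}\label{cigar}
Close a cylinder of length $1$ and radius $\frac1i$ by two rescaled copies of a fixed smooth convex cap of revolution. These surfaces have nonnegative curvature and converge to an interval, so the codimension is one. Their area tends to $0$, while the injectivity radius at the poles is at least $1$. Thus the criterion with $\inj$ fails without an upper curvature bound. The volume radius and the area are both comparable to $\frac1i$, as Theorem \ref{Main} predicts.
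\end{ex}

\begin{ex}
On a product of circles of lengths $\ell_1\leq\dots\leq\ell_n\leq1$, the volume of an $s$-ball is comparable to $\prod_j\min\{s,\ell_j\}$. Hence $\sup_{s\leq 1} s^{-k}\vol(B_s(x))$ is comparable to $\ell_1\cdots\ell_{n-k}$. So \eqref{reverse} compares the total volume with the product of the $n-k$ shortest lengths. For $k=n-1$ this is the quotient of Roos.
\end{ex}

The proof of Theorem \ref{Main} has three parts. Almost splitting maps give \eqref{reverse} on a definite fraction of the volume, and we transfer this bound to all points. This yields Theorem \ref{AllCodim} and the implication from v) to ii). Next, we bound the volume of the set where $\rho$ is small, which gives the implication from iii) to i). This step builds on ideas of Kong and Zhu \cite{KZ}. Finally, a dimension reduction shows that iv) implies v).

Section 2 collects the results that we quote. Section 3 contains the proof of Theorem \ref{AllCodim}, in which the transfer is made by the following inequality between the scales $t$, $\sqrt t$ and $1$.

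\begin{prop}\label{Transfer}
Let $M\in\Mn$, $x\in M$, $R\geq1$ and $\delta>0$. Let $E\subset B_R(x)$ be a Borel set with $\vol(E)\geq\delta\vol(B_1(x))$. Then, for all $t\in(0,1]$,
\[
\vol(B_t(x))\,\vol(B_1(x))\leq C(n,R,\delta)\sup_{y\in E}\vol(B_{\sqrt t}(y))^2 .
\]
\end{prop}

In Section 4 we estimate the volume of the collapsed part of a manifold. In Section 5 we prove Theorem \ref{Main} and describe the closed manifolds that satisfy \eqref{cond} with a fixed constant.

\section{Collapsing theory for lower Ricci curvature bounds}

We write $V(x,r)=\vol(B_r(x))$ and $d_x=d(x,\cdot)$. Positive constants $c,C$ may change from line to line, and $\tau(\eps|n)$ denotes a quantity that tends to $0$ with $\eps$ for fixed $n$. We use the Bishop--Gromov inequality freely to compare balls of comparable radii at bounded distance.

After passing to a subsequence, the measures $\vol/V(p_i,1)$ converge to a \emph{renormalized limit measure} $\nu$ on $Y$, and $(Y,d,\nu)$ is an $\mathrm{RCD}(-(n-1),n)$ space. Pointed $\mathrm{RCD}(K,N)$ spaces with normalized measure form a compact class under pointed measured Gromov--Hausdorff convergence \cite{GMS}. They satisfy the Bishop--Gromov inequality and the measure contraction property \cite{Sturm}, and their tangent cones are $\mathrm{RCD}(0,N)$ spaces.

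\begin{thm}\label{RCD}
Let $(X,d,\m)$ be an $\mathrm{RCD}(K,N)$ space, $2\leq N<\infty$.
\begin{enumerate}
\item \emph{(Mondino--Naber \cite{MN}, Bru\`e--Semola \cite{BS})} There is an integer $k=\dimE(X)$ such that $\R^k$ is the unique tangent cone at $\m$-almost every point. The measure $\m$ is concentrated on a countably $k$-rectifiable set, and $k=0$ only if $X$ is a point.
\item \emph{(Kitabeppu \cite{Kit})} The essential dimension is lower semicontinuous under pointed measured Gromov--Hausdorff convergence.
\item \emph{(Gigli \cite{Gigli})} If $K=0$ and $X$ contains a line, then $X=\R\times X'$ for an $\mathrm{RCD}(0,N-1)$ space $X'$. In this case $\dimE(X')=\dimE(X)-1$.
\item \emph{(De Philippis--Gigli \cite{DG16})} If $K=0$ and $r^{-N}\m(B_r(w))$ does not depend on $r$, then $X$ is a metric cone with vertex $w$.
\end{enumerate}
\end{thm}

For a smooth map $u$ into $\R^k$, let $G=(\langle\nabla u_a,\nabla u_b\rangle)_{a,b}$. We call $u\colon B_1(y)\to\R^k$ an \emph{$\eps$-splitting map} if
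\[
\fint_{B_1(y)}\bigl(|G-I|+|\nabla^2u|\bigr)\leq\eps .
\]
We do not require $u$ to be harmonic. The next theorem is from \cite{CC96}; for part i) see also \cite[Lemma 1.21]{CN15}.

\begin{thm}[Cheeger--Colding]\label{CC}
\leavevmode
\begin{enumerate}
\item Let $(M_i,y_i)\to(Y,y)$ with $M_i\in\Mn$, and suppose that $\R^k$ is a tangent cone at $y$. For every $\eps>0$ there is $r_0\in(0,\frac14)$ such that, for large $i$, the unit ball around $y_i$ in $r_0^{-1}M_i$ carries an $\eps$-splitting map $u$ into $\R^k$ with $|du|\leq C(n)$.
\item For $M\in\Mn$, $x\in M$ and $R\geq1$ there is a smooth $\varphi\colon M\to[0,1]$, supported in $B_{2R}(x)$ and equal to $1$ on $B_R(x)$, with $|\Delta\varphi|\leq C(n,R)$.
\end{enumerate}
\end{thm}

Let $P_t=e^{t\Delta}$ be the heat semigroup and $H_t(x,y)$ its kernel.

\begin{thm}\label{Heat}
Let $M^n$ be complete with $\Ric\geq-K$, where $0\leq K\leq n-1$. Let $0<t\leq1$ and $d=d(x,y)$. The following hold with $C=C(n)$.
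\begin{enumerate}
\item \emph{(Li--Yau \cite{LY}; in this form \cite{JLZ})} $P_t1=1$ and
\[
C^{-1}e^{-d^2/3t}\leq V(x,\sqrt t)\,H_t(x,y)\leq Ce^{-d^2/5t}.
\]
\item \emph{(Bakry--\'Emery, see \cite[Theorem 4.7.2]{BGL})} For Lipschitz $\psi$,
\[
|\nabla P_t\psi|^2\leq e^{2Kt}P_t|\nabla\psi|^2,\qquad P_t(\psi^2)-(P_t\psi)^2\leq CtP_t|\nabla\psi|^2 .
\]
\item \emph{(Wang's log-Harnack inequality \cite{Wang})} For measurable $f$ bounded between two positive constants,
\[
P_t(\log f)(y)\leq\log P_tf(x)+\frac{d^2}{4t}+Cd^2 .
\]
\item \emph{(Integrated maximum principle, see \cite[Theorem 12.1]{Gri})} For every $a>0$, the integral $\int_MH_\sigma(x,\cdot)^2\exp\bigl(\frac{d_x^2}{2(\sigma+a)}\bigr)$ is nonincreasing in $\sigma>0$.
\end{enumerate}
\end{thm}

Multiplying by cutoff functions, one sees that the Poincar\'e inequality in ii) also holds for bounded locally Lipschitz $\psi$.

\section{The volume of small balls}

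In this section we prove Proposition \ref{Transfer} and Theorem \ref{AllCodim}. We begin with the effect of the heat flow on a squared distance function.

\begin{lem}\label{Dist}
Let $M\in\Mn$, $x\in M$, $R\geq1$ and $0<t\leq1$. With $C=C(n,R)$ we have $P_t(d_x^2)\leq d_x^2+Ct$ on $B_R(x)$, and
\[
\int_{B_R(x)}|P_t(d_x^2)-d_x^2|\leq CtV(x,1).
\]
\end{lem}

\begin{proof}
By Laplacian comparison, $w=1+d_x^2$ satisfies $\Delta w\leq2n+2(n-1)d_x\leq3nw$ in the sense of distributions. So $e^{3nt}w$ is a positive supersolution of the heat equation, and $P_tw\leq e^{3nt}w$. This proves the first claim, on $B_{2R}(x)$ as well. With $\varphi$ from Theorem \ref{CC},
\[
\int_M\varphi\,(P_tw-w)=\int_0^t\!\int_M\Delta\varphi\cdot P_\sigma w\,d\sigma\geq-CtV(x,1).
\]
The positive part of $P_tw-w$ is at most $Ct$ on the support of $\varphi$, so the second claim follows.
\end{proof}

The proof of Proposition \ref{Transfer} estimates one weighted $L^2$ norm of the heat kernel in two ways. The upper bound sees the scale $t$ at $x$, and the lower bound sees the scale $\sqrt t$ on $E$. It is essential that the terms of order $d^2/t$ cancel exactly.

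\begin{proof}[Proof of Proposition \ref{Transfer}]
Put
\[
F(z)\coloneqq H_t(x,z)^2\exp\Bigl(\frac{d_x(z)^2}{2(t+t^2)}\Bigr).
\]
Apply Theorem \ref{Heat} iv) with $a=t^2$ between the times $t^2$ and $t$, and then the Gaussian upper bound. This gives
\begin{equation}\label{upper}
\int_MF\leq\int_MH_{t^2}(x,\cdot)^2e^{d_x^2/4t^2}\leq\frac{C}{V(x,t)^2}\int_Me^{-3d_x^2/20t^2}\leq\frac{C}{V(x,t)} .
\end{equation}
In the last step we summed over annuli, using $V(x,jt)\leq Ce^{Cj}V(x,t)$ for $j\geq1$.

Now let $y\in B_R(x)$. Apply Theorem \ref{Heat} iii) to the quotient $f=H_t(y,\cdot)/H_t(x,\cdot)$, truncated to the interval $[\frac1j,j]$, and let $j\to\infty$. The Gaussian bounds justify dominated convergence. Since $P_tf(x)=1$, we obtain
\[
P_t\bigl(\log H_t(x,\cdot)\bigr)(y)\geq P_t\bigl(\log H_t(y,\cdot)\bigr)(y)-\frac{d_x(y)^2}{4t}-C .
\]
By the Gaussian lower bound and $P_t(d_y^2)(y)\leq Ct$, the first term on the right is at least $-\log V(y,\sqrt t)-C$. Moreover, $\frac1{2(t+t^2)}\geq\frac1{2t}-\frac12$ and $P_t(d_x^2)(y)\leq C$. Therefore
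\[
P_t(\log F)(y)\geq-2\log V(y,\sqrt t)-\frac{|P_t(d_x^2)-d_x^2|(y)}{2t}-C .
\]
Let $S=\sup_{y\in E}V(y,\sqrt t)$. Averaging over $E$ and using Lemma \ref{Dist}, we find
\[
\fint_EP_t(\log F)\geq-2\log S-C(n,R,\delta).
\]
Jensen's inequality, the identity $\int_MP_tF=\int_MF$ and \eqref{upper} now yield
\[
\frac{c(n,R,\delta)}{S^2}\leq\fint_EP_tF\leq\frac1{\vol(E)}\int_MF\leq\frac{C}{\delta V(x,1)V(x,t)} .\qedhere
\]
\end{proof}

The next lemma provides the set $E$. Its first part is in the spirit of the absolute continuity results of Cheeger and Colding \cite{CC00}. Its second part, needed in Section 4, is a form of Colding's volume convergence \cite{Col}. We give a common proof that fits our notion of splitting map.

\begin{lem}\label{Split}
Let $M\in\Mn$ and let $u\colon B_1(y)\to\R^k$ be an $\eps$-splitting map, $1\leq k\leq n$.
\begin{enumerate}
\item Suppose that $\eps\leq\eps_0(n)$ and $|du|\leq L$. For each $s\in(0,1]$, the set of $z\in B_1(y)$ with $V(z,s)\leq C(n,L)s^kV(y,1)$ has volume at least $c(n)V(y,1)$.
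\item If $k=n$ and $\Ric\geq-\eps$, then $V(y,1)\geq(1-\tau(\eps|n))\omega_n$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $V=V(y,1)$. Let $0<\eta\leq\frac12$, and let $\varphi\colon B_1(y)\to[0,1]$ be Lipschitz with compact support. Set
\[
\zeta=\min\{1,(2-2|G-I|/\eta)_+\},\qquad\chi=\varphi\zeta .
\]
Then $\vol\{\zeta<1\}\leq2\eps V/\eta$ and $|\nabla\zeta|\leq C|\nabla^2u|/\eta$. On the support of $\chi$, the eigenvalues of $G$ lie in $[1-\eta,1+\eta]$. There the vector fields $X_a=\sum_b(G^{-1})_{ab}\nabla u_b$ satisfy $du(X_a)=e_a$ and $|\dv X_a|\leq C|\nabla^2u|$. For $\Phi\in C_c^\infty(\R^k,\R^k)$ with $|\Phi|\leq1$, we get
\begin{align*}
\int\chi\,(\dv\Phi)\circ u&=-\sum_a\int(\Phi_a\circ u)\bigl(\langle\nabla\chi,X_a\rangle+\chi\dv X_a\bigr)\\
&\leq(1-\eta)^{-1/2}\int|\nabla\varphi|+\frac{C\eps}\eta V .
\end{align*}
Hence the measure $u_*(\chi\vol)$ has a density $\beta$ of bounded variation. The sharp Sobolev inequality in $\R^k$ gives
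\begin{equation}\label{sob}
k\omega_k^{1/k}\|\beta\|_{k/(k-1)}\leq(1-\eta)^{-1/2}\int|\nabla\varphi|+\frac{C\eps}\eta V ,
\end{equation}
with the supremum norm if $k=1$.

For i) we may assume $s\leq\frac18$, as Bishop--Gromov covers larger $s$. Take $\eta=\frac12$, and let $\varphi$ be supported in $B_{1/2}(y)$, equal to $1$ on $B_{1/4}(y)$, with $|\nabla\varphi|\leq8$. For small $\eps_0$ we have $\int\chi\geq cV$, and $\|\beta\|_{k/(k-1)}\leq CV$ by \eqref{sob}. Let
\[
Z=\{z\in B_{1/2}(y):V(z,s)>\Lambda s^kV\}.
\]
A maximal $2s$-separated subset of $Z$ has at most $(\Lambda s^k)^{-1}$ points. So $u(Z)$ lies in a finite union of balls of total Lebesgue measure at most $C(n,L)/\Lambda$. By H\"older's inequality, $\int_Z\chi\leq C(n,L)\Lambda^{-1/k}V$. This is at most $\frac12\int\chi$ for large $\Lambda=\Lambda(n,L)$, which proves i).

For ii) take $\eta=\sqrt\eps$, with $\eps$ small, and write $\tau=\tau(\eps|n)$. Let $\varphi$ decrease linearly in $d_y$ from $1$ to $0$ on $\{1-2\eta\leq d_y\leq1-\eta\}$. By Bishop--Gromov, $\int|\nabla\varphi|\leq(n+\tau)V$ and $\vol\{\chi=1\}\geq(1-\tau)V$. The area formula gives
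\[
\beta(w)=\sum_{z\in u^{-1}(w),\ \chi(z)>0}\chi(z)\det G(z)^{-1/2}.
\]
Thus $\beta\circ u\geq1-\tau$ on $\{\chi=1\}$, and
\[
\int_{\R^n}\beta^{n/(n-1)}=\int\chi\,(\beta\circ u)^{1/(n-1)}\geq(1-\tau)V .
\]
Now \eqref{sob} reads $n\omega_n^{1/n}V^{(n-1)/n}\leq(n+\tau)V$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{AllCodim} and Corollary \ref{Growth}]
Suppose that $\dimE(Y)\geq k$. Choose $y\in B_{1/2}(p)$ with a Euclidean tangent cone of dimension at least $k$, and points $y_i\to y$. Apply Theorem \ref{CC} i) with $\eps=\eps_0(n)$, keep $k$ components of the splitting map, and use Lemma \ref{Split} i). We find $r_0,c,C>0$ such that, for all large $i$ and all $s\leq r_0$, there is a Borel set $E\subset B_1(p_i)$ with
\[
\vol(E)\geq cV(p_i,1),\qquad V(z,s)\leq Cs^kV(p_i,1)\quad\text{for }z\in E .
\]
Let $x\in B_R(p_i)$ and $t\leq r_0^2$, and take $s=\sqrt t$. Then $E\subset B_{R+1}(x)$, and $V(x,1)$ is comparable to $V(p_i,1)$. Proposition \ref{Transfer} gives
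\[
V(x,t)V(x,1)\leq Ct^kV(x,1)^2 .
\]
This is \eqref{reverse} for radii up to $r_0^2$. For larger radii it holds with $C=r_0^{-2k}$. The finitely many remaining $i$ are covered by Bishop's inequality $V(x,t)\leq C(n)t^n$.

Conversely, \eqref{reverse} passes to the limit and gives $\nu(B_s(y))\leq Cs^k$ for $y\in B_R(p)$ and $s\leq 1$. So $\nu$ vanishes on $\cH^k$-null sets, and Theorem \ref{RCD} i) forces $\dimE(Y)\geq k$.

This also proves part i) of the corollary, the case $k=0$ being trivial. Part ii) is \eqref{reverse} for $M_i=R_i^{-1}M$, $x=p$ and $s=R_i^{-1}$.
\end{proof}

\section{The volume of the collapsed part}

This section is devoted to the following estimate. It needs no lower volume bound.

\begin{prop}\label{Thin}
For $M\in\Mn$, $p\in M$, $0<r\leq1$ and $s>0$,
\[
\vol\{y\in B_r(p):\rho^M(y)<s\}\leq C(n,\theta)\,s\,r^{n-1}.
\]
\end{prop}

Kong and Zhu \cite[Theorem 1.3]{KZ} proved Gromov's conjecture that $\Ric\geq0$ and a uniform volume deficit of \emph{all} unit balls imply $V(p,R)\leq CR^{n-1}$. Proposition \ref{Thin} localizes this to the set of points with a deficit, whatever the geometry elsewhere. We take two ideas from their paper. A volume deficit produces a direction in which the Bakry--\'Emery inequality is strict, and long minimizing geodesics are mostly almost orthogonal to that direction. The first idea is the content of the next lemma, a variant of their trace gap.

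\begin{lem}\label{Direction}
There are $s_0\in(0,1)$ and $C>0$, depending on $n$ and $\theta$, with the following property. Let $M\in\Mn$, $\rho^M(y)<s\leq s_0$ and $t=s^2$. Then there is a unit vector $\xi\in T_yM$ such that, for all Lipschitz functions $\psi$,
\[
\langle\xi,\nabla P_t\psi(y)\rangle^2\leq C\,Q(\psi),\qquad Q(\psi)\coloneqq e^{2(n-1)t}P_t|\nabla\psi|^2(y)-|\nabla P_t\psi|^2(y).
\]
\end{lem}

\begin{proof}
Let $\eps=\eps(n,\theta)$ be small, to be fixed at the end. If $s_0$ is small, then $K\coloneqq(n-1)s^2\leq\eps$, and Bishop--Gromov gives $V(y,s)\leq\frac{1+\theta}2\omega_ns^n$. We rescale so that $s=t=1$ and $\Ric\geq-K$. The factor in $Q$ is then $e^{2K}$.

By Theorem \ref{Heat} ii), $Q$ is a nonnegative quadratic form. Hence
\[
W=\{\nabla P_1\psi(y):Q(\psi)\leq\eps\}
\]
is a convex symmetric subset of $T_yM$. If $W$ misses some unit vector, a separating hyperplane gives a unit vector $\xi$ with $|\langle\xi,\cdot\rangle|\leq1$ on $W$. The lemma then follows by homogeneity, with $C=1/\eps$. Otherwise there are $\psi_1,\dots,\psi_n$ with $Q(\psi_j)\leq\eps$ for which the vectors $\nabla P_1\psi_j(y)$ are orthonormal. We show that this is impossible.

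By Bochner's formula, the bounded function $w_\sigma=e^{-2K\sigma}|\nabla P_\sigma\psi|^2$ satisfies $(\partial_\sigma-\Delta)w\leq-2e^{-2K\sigma}|\nabla^2P_\sigma\psi|^2$. The nonnegative supersolution $\sup w-w$ dominates the minimal solution given by Duhamel's formula. Together with $w_\sigma\leq P_\sigma|\nabla\psi|^2$ this yields
\[
2\int_0^1P_{1-\sigma}|\nabla^2P_\sigma\psi|^2(y)\,d\sigma\leq Q(\psi).
\]
So there is $\sigma\in(0,\frac12]$ such that $u=(P_\sigma\psi_j)_j$ and $\mu=H_{1-\sigma}(y,\cdot)\vol$ satisfy $\int|\nabla^2u|^2d\mu\leq n\eps$.

For a unit vector $b\in\R^n$ put $\psi_b=\sum b_j\psi_j$ and $u_b=P_\sigma\psi_b$. Two applications of the gradient estimate give
\[
1\leq e^{2K(1-\sigma)}\int|\nabla u_b|^2d\mu\leq e^{2K}P_1|\nabla\psi_b|^2(y)=1+Q(\psi_b)\leq1+n\eps .
\]
By the Poincar\'e inequality, $|\nabla u_b|$ has variance at most $C\eps$ with respect to $\mu$. It follows that $\int(|\nabla u_b|-1)^2d\mu\leq C\eps$, and so $\int\bigl||\nabla u_b|^2-1\bigr|\,d\mu\leq C\sqrt\eps$. Polarization gives $\int|G-I|\,d\mu\leq C\sqrt\eps$.

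On $B_1(y)$ we have $\mu\geq c\vol/V(y,1)$ by the Gaussian lower bound. Thus $u$ is a $C(n)\sqrt\eps$-splitting map, and Lemma \ref{Split} ii) gives $V(y,1)\geq(1-\tau(\eps|n))\omega_n$. For small $\eps$ this contradicts $V(y,1)\leq\frac{1+\theta}2\omega_n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Thin}]
Multiplying distances by $L\geq1$ preserves $\Mn$ and replaces $\rho$ by $\min\{1,L\rho\}$. So we may assume $r=1$. We may also assume $\diam(M)\geq8$. Otherwise we rescale by $L=8/\diam(M)$, cover the result by $C(n)$ unit balls, and obtain the bound $CL^{1-n}s\leq Cs$. Finally, we may assume $s\leq s_0$ by Bishop's inequality.

Put $t=s^2$ and $\kappa=e^{(n-1)t}$. For $a\in M$ let $h_a=P_td_a$, so that $|\nabla h_a|\leq\kappa$. Away from $a$ and its cut locus, define
\[
f_a\coloneqq\kappa-\langle\nabla h_a,\nabla d_a\rangle\geq0 .
\]
Let $A=\{1\leq d_a<6\}$. We claim that, for all $\lambda>0$,
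\begin{equation}\label{weak}
\vol\bigl(A\cap\{f_a\geq\lambda^2\}\bigr)\leq\frac{Cs}\lambda V(a,1).
\end{equation}

By Theorem \ref{Heat} ii), $0\leq P_t(d_a^2)-h_a^2\leq Ct$. On $A$ we therefore have $|h_a-d_a|\leq|P_t(d_a^2)-d_a^2|+Ct$ and, by Lemma \ref{Dist}, $h_a\leq d_a+C_0t$. By the same lemma, $\Psi=\kappa d_a-h_a+C_0t$ satisfies
\[
\Psi\geq0\text{ on }A,\qquad\int_A\Psi\leq CtV(a,1).
\]
Its derivative along minimizing geodesics from $a$ is $f_a$.

In polar coordinates $(\ell,v)$ at $a$, write the volume element as $j(\ell,v)\sinh^{n-1}\ell\,d\ell\,dv$, with $j=0$ from the cut point on. Then $j$ is nonincreasing in $\ell$. Fix $v$ and $0<b<j(1,v)$. The set $J=\{\ell\in[1,6):j(\ell,v)>b\}$ is an interval starting at $1$. Let $S\subset J$ be the set where $f_a\geq\lambda^2$. On $J$ we have $\Psi(\ell)\geq\lambda^2|S\cap[1,\ell]|$, and so $\int_J\Psi\geq\frac12\lambda^2|S|^2$. Hence
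\[
|S|\leq\frac1\lambda\Bigl(s+\frac1s\int_J\Psi\Bigr).
\]
Integrating over $b$ and $v$, we bound the left side of \eqref{weak} by
\[
\frac C\lambda\Bigl(s\int j(1,v)\,dv+\frac1s\int_A\Psi\Bigr).
\]
By monotonicity, $\int j(1,v)\,dv\leq CV(a,1)$. This proves \eqref{weak}.

Now let $E=\{y\in B_1(p):\rho(y)<s\}$. Fix $y\in E$, and let $\xi$ be given by Lemma \ref{Direction}. For $a\neq y$ outside the cut locus of $y$, we have $Q(d_a)=\kappa^2-|\nabla h_a(y)|^2$. Consequently, at $y$,
\[
|\kappa\nabla d_a-\nabla h_a|^2+Q(d_a)=2\kappa f_a .
\]
It follows that
\[
|\langle\xi,\nabla d_a\rangle|\leq|\kappa\nabla d_a-\nabla h_a|+|\langle\xi,\nabla h_a\rangle|\leq C_1\sqrt{f_a(y)} .
\]
So if $f_a(y)<\lambda^2$, the minimizing geodesic from $y$ to $a$ starts in the band $\{|\langle\xi,\cdot\rangle|\leq C_1\lambda\}$ of the unit sphere. By Bishop's bound on the Jacobian of $\exp_y$, such points $a\in B_6(y)$ fill a volume of at most $C_2\lambda$.

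Choose $q$ with $d(p,q)=4$, and set $\lambda=V(q,1)/2C_2$. For each $y\in E$, at least half of $B_1(q)$ consists of points $a$ with $f_a(y)\geq\lambda^2$, and all of them satisfy $2<d_a(y)<6$. Fubini's theorem and \eqref{weak} give
\[
\tfrac12V(q,1)\vol(E)\leq\int_{B_1(q)}\frac{Cs}\lambda V(a,1)\,da\leq CsV(q,1).\qedhere
\]
\end{proof}

\section{Characterization of codimension one collapse}

We first relate the two notions of dimension. Cheeger and Colding \cite[Theorem 3.1]{CC97} proved that a collapsed limit has Hausdorff dimension at most $n-1$, and De Philippis and Gigli \cite{DG18} extended this to RCD spaces. We need a strict inequality one dimension further down. Steps 2 and 3 below follow their scheme. The gain comes from Step 1, which uses the counting argument of Cheeger and Naber \cite{CN13}.

\begin{lem}\label{Gap}
For each integer $N\geq2$ there is $\eps(N)>0$ such that every $\mathrm{RCD}(-(N-1),N)$ space $(X,d,\m)$ with $\dimE(X)\leq N-2$ satisfies $\dimH(X)\leq N-1-\eps(N)$.
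\end{lem}

\begin{proof}
We use induction on $N$. For $N=2$ the space is a point, and we take $\eps(2)=\frac12$. Let $N\geq3$, and suppose that $X$ is not a point. After scaling up we may assume $\diam(X)>4$. It suffices to bound the dimension of an arbitrary unit ball $B=B_1(x_0)$. Constants $C_B$ may depend on $X$ and $B$.

\smallskip
\emph{Step 1. There are $\gamma,\alpha\in(0,\frac12]$, depending only on $N$, such that for large $m$ the set
\[
T_m=\{y\in B:\m(B_{\gamma^m}(y))\leq\gamma^{m(N-\alpha)}\}
\]
is covered by at most $\gamma^{-m(N-3/2)}$ balls of radius $\gamma^m$.}

Choose $C_0(N)\geq1$ such that the following holds for all $\gamma\in(0,1)$. Every ball of radius $r\leq1$ in $X$ is covered by $C_0\gamma^{-N}$ balls of radius $\gamma r$, and every subset of $\R^{N-2}$ of diameter at most $2$ is covered by $C_0\gamma^{2-N}$ balls of radius $\gamma/2$. Fix $\gamma=(2C_0)^{-4}$.

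Let $v(r)$ be the volume of an $r$-ball in hyperbolic $N$-space. The function $b_y(r)=\log(\m(B_r(y))/v(r))$ is nonincreasing. Given a positive integer $L$, call an index $l\geq2L$ \emph{good} for $y$ if
\[
b_y(\gamma^{l+L})-b_y(\gamma^{l-L})\leq1/L .
\]
We claim that, for some $L=L(N)$, the points of any $\gamma^l$-ball for which $l$ is good can be covered by $C_0\gamma^{2-N}$ balls of radius $\gamma^{l+1}$.

Otherwise take counterexamples with $L\to\infty$, rescale them by $\gamma^{-l}$, and normalize the measures. A subsequence converges to an $\mathrm{RCD}(0,N)$ space $X_\infty$ with $\dimE(X_\infty)\leq N-2$, and the sets in question converge to a compact set $W$ of diameter at most $2$. By Theorem \ref{RCD} iv), every point of $W$ is a cone vertex of $X_\infty$.

Let $w\neq w'$ lie in $W$. The ray from $w'$ through $w$ extends the segment $w'w$ beyond $w$. So two rays from the vertex $w$, one of them through $w'$, form the angle $\pi$, and their union is a line. By Theorem \ref{RCD} iii), $X_\infty=\R^j\times X'$, where $j\leq N-2$ and $X'$ contains no line. Every line then lies in a slice $\R^j\times\{x'\}$, and hence $W$ lies in a single slice. Thus $W$ is covered by $C_0\gamma^{2-N}$ balls of radius $\gamma/2$. This contradiction proves the claim.

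Let $y\in T_m$. Then $b_y(\gamma^m)-b_y(1)\leq\alpha m\log(1/\gamma)+C_B$. The intervals $(\gamma^{l+L},\gamma^{l-L})$ overlap at most $2L$ times. So at most $2L^2(\alpha m\log(1/\gamma)+C_B)$ indices $l\in[2L,m-L]$ fail to be good for $y$. Choose $\alpha\leq\frac12$ with $2L^2\alpha\log(1/\gamma)\leq\frac1{10}$. For large $m$, all but at most $m/8$ of the indices $0,\dots,m-1$ are then good for $y$.

Divide $T_m$ into at most $2^m$ classes according to which of these indices are good. Cover each class by refining the ball $B$ one scale at a time. The number of balls is multiplied by at most $C_0\gamma^{2-N}$ at a good index, and by at most $C_0\gamma^{-N}$ at any other index. In total we need at most
\[
(2C_0)^m\gamma^{m(2-N)}\gamma^{-m/4}=\gamma^{-m(N-3/2)}
\]
balls.

\smallskip
\emph{Step 2. Outside a set $Z\subset B$ with $\dimH(Z)\leq N-1-\alpha$, every tangent cone at a point of $B$ contains a line.}

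Choose $q$ with $d(q,x_0)=2$. For $\eta\in(0,1)$ and $r=\gamma^m$ with $m$ large, let
\[
Z_m(\eta)=\{y\in B:d_q\leq d_q(y)+(1-\eta)r\text{ on }\bar B_r(y)\}.
\]
Let $I\subset\bar B_5(q)$ be the compact set of all points $c(1-2r)$, where $c\colon[0,1]\to X$ is a minimizing geodesic from $q$ to a point of $\bar B_5(q)$. The measure contraction property gives $\m(I)\geq(1-Cr)\m(\bar B_5(q))$, so $\m(\bar B_5(q)\setminus I)\leq C_Br$.

If $y\in Z_m(\eta)$, then $B_{\eta r/4}(y)$ is disjoint from $I$. Indeed, a minimizing geodesic from $q$ would extend by at least $r$ beyond any point of the intersection. Following it for the length $r-\eta r/4$, we would reach a point of $\bar B_r(y)$ at which $d_q>d_q(y)+(1-\eta)r$.

If moreover $y\notin T_m$, then $\m(B_{\eta r/4}(y))\geq c(N,\eta)r^{N-\alpha}$. Hence an $r$-separated subset of $Z_m(\eta)\setminus T_m$ has at most $C_B(\eta)r^{-(N-1-\alpha)}$ points. By Step 1 and $\alpha\leq\frac12$, all of $Z_m(\eta)$ is covered by $C_B(\eta)r^{-(N-1-\alpha)}$ balls of radius $r$. Therefore
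\[
Z=\bigcup_{j\geq2}\limsup_{m\to\infty}Z_m(1/j)
\]
has Hausdorff dimension at most $N-1-\alpha$.

Let $y\in B\setminus Z$. There are $z_m^+\in\bar B_r(y)$ with $d_q(z_m^+)\geq d_q(y)+(1-o(1))r$ as $m\to\infty$. Let $z_m^-$ be the point at distance $r$ from $y$ on a minimizing geodesic to $q$. Then $d(z_m^-,z_m^+)\geq(2-o(1))r$. This holds at all the scales $r=\gamma^m$. So the base point of any tangent cone at $y$ is the midpoint of arbitrarily long segments, and hence lies on a line.

\smallskip
\emph{Step 3. Conclusion.}
By Theorem \ref{RCD} ii) and iii), every tangent cone at a point of $B\setminus Z$ has the form $\R\times X'$, where $X'$ is an $\mathrm{RCD}(0,N-1)$ space with $\dimE(X')\leq N-3$. By induction, such a cone has Hausdorff dimension at most $N-1-\eps(N-1)$.

Suppose that $\cH^\beta(B\setminus Z)>0$. By the density theorem for the Hausdorff content $\cH^\beta_\infty$, there is $y\in B\setminus Z$ with $\limsup_{r\to0}r^{-\beta}\cH^\beta_\infty(\bar B_r(y))>0$. The content is upper semicontinuous under Gromov--Hausdorff convergence of compact spaces, because a finite cover of the limit by open balls transfers to nearby spaces. So some tangent cone at $y$ has positive $\cH^\beta$-measure, and $\beta\leq N-1-\eps(N-1)$. The lemma follows with $\eps(N)=\min\{\alpha,\eps(N-1)\}$.
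\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}]
Take $\eps(n)$ from Lemma \ref{Gap}. Clearly i) implies iv), and ii) implies iii). By Lemma \ref{Gap}, iv) implies v).

Assume v). Let $x\in B_R(p_i)$ and $\rho=\rho^{M_i}(x)$. Theorem \ref{AllCodim} with $k=n-1$ and $s=\rho$ gives
\[
\theta\omega_n\rho^n\leq V(x,\rho)\leq C\rho^{n-1}V(x,1).
\]
Since $V(x,1)\leq C(n,r)V(x,r)$, we obtain ii).

Assume iii), and write $V_i=V(p_i,1)$. There are $c_1,C_1>0$ and, for infinitely many $i$, sets $E_i\subset B_R(p_i)$ with $\vol(E_i)\geq c_1V_i$ and $\rho^{M_i}<C_1V_i$ on $E_i$. Take any finite cover of $\bar B_R(p)\subset Y$ by open balls of radii $r_j\leq1$. For large $i$, the ball $B_R(p_i)$ is covered by balls with the same radii. By Proposition \ref{Thin},
\[
c_1V_i\leq\vol(E_i)\leq C(n,\theta)\,C_1V_i\sum_jr_j^{n-1}.
\]
So $\sum_jr_j^{n-1}$ has a positive lower bound independent of the cover. Hence $\cH^{n-1}(Y)>0$, which gives i).
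\end{proof}

The next example shows that one point per manifold does not suffice in iii).

\begin{ex}[Lens spaces]\label{lens}
Let $\zeta=e^{2\pi\sqrt{-1}/m^2}$, and let $\Gamma_m$ be the cyclic subgroup of the torus $T^2\subset U(2)$ generated by $(\zeta,\zeta^{m+1})$. It has order $m^2$ and acts freely on $\mathbb S^3$. In the coordinates $T^2=\R^2/\mathbb Z^2$ it contains the independent short vectors $(\frac1{m^2},\frac{m+1}{m^2})$ and $(\frac1m,\frac1m)$, so it becomes dense in $T^2$. Thus $M_m=\mathbb S^3/\Gamma_m$ converges to $\mathbb S^3/T^2=[0,\frac\pi2]$, which has codimension two.

A coordinate circle projects to a closed geodesic of length $2\pi/m^2$, and $\vol(M_m)=2\pi^2/m^2$. Hence $\vol(M_m)/\inj(x)\geq2\pi$ along this circle. In particular, a lower bound on $\vol(M)/\min_x\inj(x)$ does not control the codimension. The concluding theorem of the January 2017 version of \cite{Roos} is stated with $\inj(M)$, and the minimum has to be replaced there by the maximum.
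\end{ex}

We therefore use the largest volume radius to define the analogue of the class studied there.

\begin{defi}
For $D,C>0$, let $\mathcal M_{\Ric}(n,D,C)$ be the class of all $M\in\Mn$ with $\diam(M)\leq D$ and
\[
C\leq\frac{\vol(M)}{\sup_x\rho^M(x)} .
\]
For a compact metric space $Y$, let $\cH_1^{n-1}(Y)$ be the infimum of $\sum_jr_j^{n-1}$ over all covers of $Y$ by open balls of radii $r_j\leq1$.
\end{defi}

\begin{thm}
Every space $Y$ in the Gromov--Hausdorff closure of $\mathcal M_{\Ric}(n,D,C)$ satisfies $\dimE(Y)\geq n-1$ and $\cH_1^{n-1}(Y)\geq c(n,\theta)\,C$. Conversely, for every $v>0$ there is $C=C(n,\theta,D,v)>0$ such that $\mathcal M_{\Ric}(n,D,C)$ contains every $M\in\Mn$ with $\diam(M)\leq D$ and $\cH_1^{n-1}(M)\geq v$.
\end{thm}

\begin{proof}
Let $M\in\mathcal M_{\Ric}(n,D,C)$. Proposition \ref{Thin} with $s=2\vol(M)/C$ gives $V(x,r)\leq C'(n,\theta)\,r^{n-1}\vol(M)/C$ for all $x$ and all $r\leq1$. Summing over a cover, we get $\cH_1^{n-1}(M)\geq C/C'$. This bound passes to the closure by upper semicontinuity, and Theorem \ref{Main} gives $\dimE(Y)\geq n-1$.

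If the converse failed, there would be $M_i\in\Mn$ with $\diam(M_i)\leq D$, $\cH_1^{n-1}(M_i)\geq v$ and $\vol(M_i)/\sup_x\rho^{M_i}(x)\to0$. A subsequence converges to a space $Y$ with $\cH_1^{n-1}(Y)\geq v$, so $\dimH(Y)\geq n-1$. This contradicts Theorem \ref{Main} ii) with $r=R=D+1$.
\end{proof}

\end{document}
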